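\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\z{{\bf z}}
\def\arb{{\bf Arb}(\ell,n)}
\def\td{\operatorname{td}}
\def\vol{\operatorname{vol}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Semi-magic squares by partial fractions]{A Partial Fraction Proof of the
Generating Function for Semi-Magic Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, Liu and Yoshida wrote the multivariate generating function of the
$n\times n$ semi-magic squares with line sum $t$ as a sum of rational functions
indexed by permutations and arborescences. We give a short, self-contained proof
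of their formula. It consists of one partial fraction identity, obtained by
comparing degrees, and one coefficient extraction. It needs neither Brion's
theorem nor any other polyhedral geometry.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \emph{Birkhoff polytope} $B_n$ consists of the nonnegative real $n\times n$
matrices whose \emph{line sums}, meaning row sums and column sums, all equal
one. The lattice points of its dilation $tB_n$ are the \emph{semi-magic squares}
with line sum $t$. De Loera, Liu and Yoshida \cite{DLY} found a closed formula
for their generating function
\[
f(tB_n,\z)=\sum_{M\in tB_n\cap\Z^{n^2}}\z^M,
\qquad \z^M=\prod_{i,j}z_{i,j}^{M(i,j)},
\]
and deduced from it a formula for the volume of $B_n$. The purpose of this paper
is to prove their result by elementary algebra.

We keep their notation. A \emph{directed edge} on $[n]=\{1,\dots,n\}$ is an
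ordered pair $(i,j)$ with $i\ne j$. For $\ell\in[n]$, let $\arb$ be the set of
\emph{$\ell$-arborescences}: spanning trees $T$ on $[n]$ in which every edge is
directed away from $\ell$. Each directed edge $e$ outside the edge set $E(T)$
closes a cycle, which is recorded by a matrix $W^{T,e}$ (Definition \ref{defW}).
A permutation $\sigma\in S_n$ is identified with the $0/1$ matrix having its
ones in the positions $(i,\sigma(i))$.

\begin{thm}[{\cite[Theorem 1.1]{DLY}}]\label{main}
For all $n\ge1$, all $\ell\in[n]$ and all integers $t\ge0$,
\begin{equation}\label{mainequ}
f(tB_n,\z)=\sum_{\sigma\in S_n}\ \sum_{T\in\arb}\z^{t\sigma}
\prod_{e\notin E(T)}\frac{1}{1-\z^{W^{T,e}\sigma}},
\end{equation}
where $W^{T,e}\sigma$ is the matrix product.
\end{thm}

As in \cite{DLY}, a specialization gives the \emph{Ehrhart polynomial}
$e(B_n,t)$, which counts the lattice points of $tB_n$, and its leading
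coefficient, the normalized volume. Define the Todd polynomials by
$\prod_e s\xi_e/(1-\exp(-s\xi_e))=\sum_{j\ge0}\td_j(\xi)s^j$.

\begin{cor}\label{volume}
Put $d=(n-1)^2$. Choose $c\in\R^{n^2}$ so that none of the dot products
$\xi_e=\xi_e(\sigma,T)=\langle c,W^{T,e}\sigma\rangle$ is zero. Then
\[
e(B_n,t)=\sum_{k=0}^{d}\frac{(-t)^k}{k!}\sum_{\sigma\in S_n}\ \sum_{T\in\arb}
\frac{\langle c,\sigma\rangle^k\,\td_{d-k}(\xi)}{\prod_{e\notin E(T)}\xi_e},
\]
and the term $k=d$ is $\vol(B_n)\,t^d$.
\end{cor}

We know of two earlier proofs of Theorem \ref{main}. The original one starts
from Brion's theorem \cite{Brion}, passes to the dual of the cone at a vertex,
triangulates it by means of a Gr\"obner basis, checks unimodularity, and
dualizes back. Liu \cite{Liu} later replaced the triangulation by a perturbation
of $B_n$ into a simple transportation polytope. Her argument still rests on
Brion's theorem and on polarity for cones modulo polyhedra with lines, and it
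adds a theorem on the limits of the perturbed cones. The proof below has no
cones at all. We expand $\prod_{i,j}(1-z_{i,j}x_i/y_j)^{-1}$ into partial
fractions, one for each spanning tree of $K_{n,n}$, and read off a coefficient.
The only outside fact needed is unique factorization of polynomials.

The ingredients have a history. Beck and Pixton \cite{BP} extracted coefficients
from this product, with all $z_{i,j}=1$, to compute $e(B_n,t)$; see \cite{JXZZ}
for recent computations. Closest to our method is the work of Szenes and Vergne
\cite{SV}, who use a general theory of partial fractions for such products to
obtain residue formulas for sums over partition polytopes, extending those of
Brion and Vergne \cite{BV}; see also \cite{DP}. Proposition \ref{pf} is an
explicit decomposition of this kind. Its proof adapts the interpolation by
products of linear forms of Chung and Yao \cite{CY} to hyperplanes that are not
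in general position; similar products are central to zonotopal algebra
\cite{HR}. The trees that survive the coefficient extraction are known in linear
programming as strongly feasible or alternating bases \cite{Cun,BGK}. What we
contribute is the direct proof of Lemma \ref{span} and the observation that its
particular numerator produces exactly \eqref{mainequ}. No result of the works
just cited is assumed.

Section \ref{background} sets up the notation. Section \ref{partial} establishes
the partial fraction expansion, and Section \ref{formula} derives Theorem
\ref{main} from it. Section \ref{ehrhart} contains the proof of Corollary
\ref{volume} and two remarks.

\section{Background}\label{background}

For $n=1$ both sides of \eqref{mainequ} equal $z_{1,1}^t$, so from now on
$n\ge2$. The root $\ell$ is fixed.

\subsection*{Arborescences and cycle matrices}

\begin{defn}[\cite{DLY}]\label{defW}
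For a directed edge $e=(i,j)$, let $w(e)$ be the $n\times n$ matrix with $1$ in
position $(i,j)$, $-1$ in position $(j,j)$, and zeros elsewhere. For $T\in\arb$,
let $w^T(v)$ be the sum of these matrices over the edges of the path in $T$ from
$\ell$ to $v$. For $e=(i,j)\notin E(T)$, put
\[
W^{T,e}=w^T(i)+w(e)-w^T(j).
\]
\end{defn}

The column sums of $w(e)$ vanish, and its row sums telescope along paths. Hence
\begin{equation}\label{Wprop}
\begin{gathered}
\text{$W^{T,e}$ has all line sums zero, and outside $E(T)$ and the diagonal}\\
\text{its only nonzero entry is a $1$ in position $e$.}
\end{gathered}
\end{equation}

\subsection*{Linear forms on the complete bipartite graph}

We work over the field $\K=\Q(z_{i,j}:i,j\in[n])$, with $2n$ further variables
$x_1,\dots,x_n,y_1,\dots,y_n$. These variables also serve as the vertices of
$K_{n,n}$. The matrix position $\alpha=(i,j)$ is the edge joining $x_i$ to
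$y_j$, so a permutation $\sigma$ is also a perfect matching. A subgraph is given
by its set of edges and always contains all $2n$ vertices. Put
\[
L_\alpha=y_j-z_\alpha x_i,\qquad
X_\alpha=\frac{z_\alpha x_i}{y_j},\qquad
h=\frac{x_1\cdots x_n}{y_1\cdots y_n}.
\]
Thus $L_\alpha=y_j(1-X_\alpha)$. If an integer matrix $M$ has row sums $r_i$ and
column sums $s_j$, then
\begin{equation}\label{monomial}
\prod_\alpha X_\alpha^{M(\alpha)}=\z^M\prod_i x_i^{r_i}\prod_j y_j^{-s_j}.
\end{equation}

For a forest $F\subset K_{n,n}$, let $V_F\subset\K^{2n}$ be the subspace where
$L_\alpha=0$ for all $\alpha\in F$. Select one vertex in each component of $F$.
Solving the equations along the edges shows that the selected variables are
coordinates on $V_F$. Every variable equals, on $V_F$, the coordinate of its
component times a Laurent monomial in the $z_\beta$ with $\beta\in F$.

\begin{lem}\label{restrict}
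Let $F$ be a forest, and restrict the forms $L_\alpha$, $\alpha\notin F$, to
$V_F$.
\begin{enumerate}
\item If both ends of $\alpha$ lie in one component, then $L_\alpha$ becomes a
nonzero multiple of the coordinate of that component.
\item If $\alpha$ joins two components, then $L_\alpha$ involves both of their
coordinates. Distinct edges of this kind give nonproportional forms.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction is $\lambda u-z_\alpha\mu v$, where $u,v$ are the coordinates of
the components containing the ends of $\alpha$, and $\lambda,\mu$ are Laurent
monomials in the $z_\beta$, $\beta\in F$. The ratio $z_\alpha\mu/\lambda$
involves $z_\alpha$ and no other $z_\beta$ with $\beta\notin F$. So this ratio
is not $1$, which gives (1), and it or its inverse determines $\alpha$, which
gives (2).
\end{proof}

The letter $\tau$ always denotes a spanning tree of $K_{n,n}$. The space
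$V_\tau$ is a line, and we fix a point $p_\tau\neq0$ on it. No coordinate of
$p_\tau$ is zero, and by Lemma \ref{restrict}(1),
\begin{equation}\label{point}
X_\alpha(p_\tau)=1\iff L_\alpha(p_\tau)=0\iff\alpha\in\tau.
\end{equation}

\section{A partial fraction expansion over spanning trees}\label{partial}

For a forest $F$ put $Q_F=\prod_{\alpha\notin F}L_\alpha$. For a spanning tree
this product has degree $n^2-(2n-1)=(n-1)^2$.

\begin{lem}\label{span}
The monomial $g=x_\ell(y_1\cdots y_n)^{n-2}$ is a $\K$-linear combination of the
polynomials $Q_\tau$.
\end{lem}

\begin{proof}
By \eqref{point}, $Q_\tau(p_{\tau'})\neq0$ exactly when $\tau'=\tau$. Therefore
\[
D=g-\sum_\tau\frac{g(p_\tau)}{Q_\tau(p_\tau)}\,Q_\tau,
\]
which is homogeneous of degree $(n-1)^2$, vanishes on every line $V_\tau$.
Suppose that $D\ne0$. Among the forests $F$ with $D|_{V_F}\ne0$, take a maximal
one. It is not a spanning tree, so $\deg Q_F>\deg D$. We reach a contradiction
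by showing that $Q_F$ divides $D$ on $V_F$.

If $\alpha$ joins two components of $F$, then $D$ vanishes on
$V_{F\cup\{\alpha\}}$ by maximality. So $L_\alpha$ divides $D$ on $V_F$.

Now take a component of $F$, with $a$ vertices $x_i$, $b$ vertices $y_j$, and
coordinate $u$. Of the $ab$ edges of $K_{n,n}$ between these vertices, $F$ omits
exactly $m=ab-(a+b-1)=(a-1)(b-1)$, and every spanning tree omits at least $m$.
Hence $u^m$ divides every $Q_\tau$ on $V_F$. It divides $g$ on $V_F$ as well,
because
\[
(a-1)(b-1)\le(n-2)b.
\]
Indeed, this is clear if $a\le n-1$. If $a=n$, it says that $b\le n-1$, which
holds since $F$ is disconnected. So $u^m$ divides $D$ on $V_F$.

By Lemma \ref{restrict}, the divisors found in the last two paragraphs are
pairwise coprime, and their product is $Q_F|_{V_F}$ up to a nonzero constant.
This is the contradiction we wanted.
\end{proof}

Root each spanning tree $\tau$ at $x_\ell$. Let $R(\tau)$ be the set of its
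edges that join some $x_i$, $i\ne\ell$, to the parent of $x_i$.

\begin{prop}\label{pf}
We have
\begin{equation}\label{pfequ}
\frac{h}{\prod_\alpha(1-X_\alpha)}
=\sum_\tau\gamma_\tau\,
\frac{\prod_{\alpha\in R(\tau)}X_\alpha}{\prod_{\alpha\in\tau}(1-X_\alpha)},
\qquad
\gamma_\tau=\frac{h(p_\tau)}{\prod_{\alpha\notin\tau}(1-X_\alpha(p_\tau))}\in\K.
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi$ be the product of all vertices other than $x_\ell$, and multiply the
relation of Lemma \ref{span} by $\Pi/\prod_\alpha L_\alpha$. Then $g$ becomes
the left side of \eqref{pfequ}, and $Q_\tau$ becomes
$\Pi/\prod_{\alpha\in\tau}L_\alpha$. Pair each vertex in $\Pi$ with the edge
$\alpha$ joining it to its parent in $\tau$. The resulting factors are
\[
\frac{y_j}{L_\alpha}=\frac1{1-X_\alpha}\quad(\alpha\notin R(\tau)),\qquad
\frac{x_i}{L_\alpha}=\frac1{z_\alpha}\cdot\frac{X_\alpha}{1-X_\alpha}
\quad(\alpha\in R(\tau)).
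\]
So the expansion holds with some constants $\gamma_\tau\in\K$. To find them,
multiply it by $\prod_{\alpha\in\tau}(1-X_\alpha)$ and evaluate at $p_\tau$. By
\eqref{point}, only $\gamma_\tau$ remains on the right.
\end{proof}

\begin{ex}
Let $n=2$, $\ell=1$ and $q=z_{1,2}z_{2,1}/(z_{1,1}z_{2,2})$. With denominators
cleared, and up to a constant factor, \eqref{pfequ} reads
\begin{align*}
(q-1)X_{1,1}X_{2,2}={}&X_{2,2}(1-X_{1,1})+X_{2,1}(1-X_{2,2})\\
&-X_{2,1}(1-X_{1,2})-X_{2,2}(1-X_{2,1}).
\end{align*}
This is just the relation $X_{1,2}X_{2,1}=qX_{1,1}X_{2,2}$.
\end{ex}

\section{The formula for $f(tB_n,\z)$}\label{formula}

\begin{proof}[Proof of Theorem \ref{main}]
Expand \eqref{pfequ} as a power series in $x_1,\dots,x_n$ over
$\K[y_1^{\pm1},\dots,y_n^{\pm1}]$, and take the coefficient of the monomial
$h^{t+1}$. By \eqref{monomial}, the left side gives $f(tB_n,\z)$. The term of
$\tau$ gives $\gamma_\tau\sum\z^M$, summed over the nonnegative integer matrices
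$M$ with all line sums $t+1$ and with $R(\tau)\subseteq\supp(M)\subseteq\tau$.

For such an $M$, the edges with $0<M(\alpha)<t+1$ form a forest with no vertex
of degree one, so there are none. Thus $M=(t+1)\sigma$ for a permutation
$\sigma$ with $R(\tau)\subseteq\sigma\subseteq\tau$. Moreover
$\z^\sigma h=\prod_{\alpha\in\sigma}X_\alpha$ takes the value $1$ at $p_\tau$.
Inserting the value of $\gamma_\tau$, we get
\begin{equation}\label{treesum}
f(tB_n,\z)=\sum_{\sigma\in S_n}\ \sum_{\tau:\,R(\tau)\subseteq\sigma\subseteq\tau}
\z^{t\sigma}\prod_{\alpha\notin\tau}\frac1{1-X_\alpha(p_\tau)}.
\end{equation}

It remains to translate this into the notation of \eqref{mainequ}. Fix $\sigma$.
Contract each edge $(i,\sigma(i))$ to a node $i$, and regard each remaining edge
$\alpha=(i,\sigma(j))$ as the directed edge $e=(i,j)$. The spanning trees
$\tau\supseteq\sigma$ then correspond bijectively to the spanning trees $T$ on
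$[n]$ with arbitrarily directed edges, and the edges outside $\tau$ correspond
to the directed edges outside $E(T)$. An edge $(i,j)$ of $T$ points away from
$\ell$ exactly when $x_i$ is the parent of $y_{\sigma(j)}$ in $\tau$, that is,
when $(i,\sigma(j))\notin R(\tau)$. So $R(\tau)\subseteq\sigma$ if and only if
$T\in\arb$.

Finally, let $T\in\arb$, and let $\alpha\notin\tau$ correspond to
$e\notin E(T)$. Right multiplication by $\sigma$ moves the entry in position
$(i,j)$ to position $(i,\sigma(j))$. By \eqref{Wprop}, the matrix
$N=W^{T,e}\sigma$ therefore has all line sums zero, and its only nonzero entry
outside $\tau$ is $N(\alpha)=1$. Evaluating \eqref{monomial} for $N$ at $p_\tau$
gives $X_\alpha(p_\tau)=\z^{W^{T,e}\sigma}$. Hence \eqref{treesum} is
\eqref{mainequ}.
\end{proof}

\begin{ex}
Let $n=\ell=3$, let $\sigma$ be the identity, and let $T$ be $3\to2\to1$. Then
$\tau$ is the path $y_3,x_3,y_2,x_2,y_1,x_1$, and $R(\tau)=\{(2,2),(1,1)\}$. For
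$e=(3,1)$,
\[
X_{3,1}(p_\tau)=\frac{X_{3,1}X_{2,2}}{X_{3,2}X_{2,1}}
=\frac{z_{3,1}z_{2,2}}{z_{3,2}z_{2,1}}=\z^{W^{T,e}}.
\]
\end{ex}

\section{The Ehrhart polynomial and the volume}\label{ehrhart}

The passage from a generating function to Todd polynomials is standard
\cite{BarviPom}. We include it for completeness.

\begin{proof}[Proof of Corollary \ref{volume}]
Substitute $z_{i,j}=\exp(-sc_{i,j})$ in \eqref{mainequ}. The left side is
analytic in $s$, with value $e(B_n,t)$ at $s=0$. There are $d$ directed edges
outside $E(T)$, so the term of $(\sigma,T)$ becomes
\[
\frac{\exp(-st\langle c,\sigma\rangle)}{s^d\prod_{e\notin E(T)}\xi_e}
\sum_{j\ge0}\td_j(\xi)s^j.
\]
Comparing constant terms in $s$ gives the formula. The last assertion holds
because $\dim B_n=d$.
\end{proof}

The factor $(-1)^k$ is missing from the statement of this corollary in the arXiv
text of \cite{DLY}. It is needed: without it the volume of $B_2$ would come out
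as $-1$.

We end with two remarks. First, the monomials $\z^\sigma$ are distinct, so by
Vandermonde's determinant the sequences $(\z^{t\sigma})_{t\ge0}$ are linearly
independent over $\K$. Hence, for each $\sigma$, the inner sum in
\eqref{mainequ} is independent of $\ell$, a fact that \cite{DLY} obtains from
the triangulations. Second, \eqref{pfequ} does not involve $t$. Its other
coefficients express, as sums over spanning trees, the generating functions of
the nonnegative integer $n\times n$ matrices with any prescribed row and column
sums.

\begin{thebibliography}{99}

\bibitem{BGK} R.~S. Barr, F. Glover and D. Klingman, \emph{The alternating basis
algorithm for assignment problems}, Math. Programming \textbf{13} (1977), 1--13.

\bibitem{BarviPom} A. Barvinok and J.~E. Pommersheim, \emph{An algorithmic
theory of lattice points in polyhedra}, in: New Perspectives in Algebraic
Combinatorics, MSRI Publ. \textbf{38}, Cambridge Univ. Press, 1999, 91--147.

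\bibitem{BP} M. Beck and D. Pixton, \emph{The Ehrhart polynomial of the Birkhoff
polytope}, Discrete Comput. Geom. \textbf{30} (2003), 623--637.

\bibitem{Brion} M. Brion, \emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{BV} M. Brion and M. Vergne, \emph{Residue formulae, vector partition
functions and lattice points in rational polytopes}, J. Amer. Math. Soc.
\textbf{10} (1997), 797--833.

\bibitem{CY} K.~C. Chung and T.~H. Yao, \emph{On lattices admitting unique
Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem{Cun} W.~H. Cunningham, \emph{A network simplex method}, Math.
Programming \textbf{11} (1976), 105--116.

\bibitem{DP} C. De Concini and C. Procesi, \emph{On the geometry of toric
arrangements}, Transform. Groups \textbf{10} (2005), 387--422.

\bibitem{DLY} J.~A. De Loera, F. Liu and R. Yoshida, \emph{A generating function
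for all semi-magic squares and the volume of the Birkhoff polytope},
J. Algebraic Combin. \textbf{30} (2009), 113--139; arXiv:math/0701866.

\bibitem{HR} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math.
\textbf{227} (2011), 847--894.

\bibitem{JXZZ} X. Jiang, G. Xin, C. Zhang and Y. Zhong, \emph{Exact Ehrhart
series of Birkhoff polytopes via constant terms and finite-field evaluation},
arXiv:2609.25863 (2026).

\bibitem{Liu} F. Liu, \emph{Perturbation of transportation polytopes},
J. Combin. Theory Ser. A \textbf{120} (2013), 1539--1561; arXiv:1203.0815.

\bibitem{SV} A. Szenes and M. Vergne, \emph{Residue formulae for vector
partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. \textbf{30} (2003),
295--342; arXiv:math/0202253.

\end{thebibliography}

\end{document}
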